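\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\SAW}{T_{\mathrm{SAW}}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Counting Independent Sets in Power-Law Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the hard-core model on random graphs in which the fraction of vertices of degree $k\ge1$ is proportional to $k^{-\tau}$. Existing algorithms for sparse random graphs need the fugacity to be small compared with the branching rate of the graph. For $\tau\le3$ this rate is infinite, and they cover no fixed fugacity. We show that for every $\tau>2$ and \emph{every} fixed fugacity, with high probability the partition function has a deterministic FPTAS, and the model can be sampled exactly in polynomial time. For an arbitrary degree distribution with finite mean, the same holds at all small fugacities. The results apply to the configuration model and to uniform simple graphs with given degrees. The proof combines a correlation decay inequality for Galton--Watson trees, whose rate does not depend on the fugacity, with a block-wise exploration of the self-avoiding walk tree that does not require strong spatial mixing.
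\end{abstract}

\section{Introduction}

The \emph{hard-core model} on a graph $G$ at fugacity $\lambda>0$ is the distribution $\mu_G$ that gives each independent set $I$ the probability $\lambda^{|I|}/Z_G$. The normalizing constant $Z_G$ is the \emph{partition function}. At $\lambda=1$ it is the number of independent sets.

For graphs of maximum degree $d+1$, the complexity of approximating $Z_G$ is governed by the tree uniqueness threshold $\lambda_c(d)=d^d/(d-1)^{d+1}$. Below it there is a fully polynomial-time approximation scheme (FPTAS)~\cite{Weitz}, and above it the problem is NP-hard~\cite{Sly,SlySun,GSV}.

Much effort has gone into replacing the maximum degree by a parameter suited to random graphs. Sinclair, Srivastava, \v{S}tefankovi\v{c} and Yin~\cite{SSSY} gave an FPTAS for $\lambda<\lambda_c(\nu)$, where $\nu$ is the connective constant. This covers $G(n,d/n)$ with $\nu=d$, and faster samplers for that graph followed~\cite{BGGS,EF}. Recent work goes beyond uniqueness on random regular graphs~\cite{CCCYZ,RR}, and reaches fugacities of order $1/\sqrt d$ on $G(n,d/n)$~\cite{Schiller}. All these results need a finite branching rate.

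This leaves open the case of \emph{power-law random graphs}~\cite{ACL}, the standard model of scale-free networks, where a fraction $k^{-\tau}/\zeta(\tau)$ of the vertices have degree $k$. For $\tau>3$ the branching rate is $\nu=\zeta(\tau-2)/\zeta(\tau-1)-1$. Whenever the graph has a giant component, the condition $\lambda<\lambda_c(\nu)$ is a bounded range, and the range vanishes as $\tau$ decreases to $3$. For $2<\tau\le3$ the branching rate is infinite. To our knowledge, no polynomial-time algorithm was known there for any fixed $\lambda>0$.

Strong spatial mixing, the usual route to an FPTAS, is not a promising tool here. When $\tau<3$, the vertices with degrees in $[k,2k]$ span a subgraph of average degree of order $k^{3-\tau}$. Fixing all other vertices to be unoccupied leaves a random graph of large degree, far outside its uniqueness regime. We show that the problem is nevertheless tractable at every fugacity.

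\begin{assumption}\label{ass}
Throughout the paper:
\begin{itemize}
\item $\lambda>0$ is a fixed rational, and $\pi$ is a fixed distribution on $\{1,2,\ldots\}$ with finite mean.
\item The degrees $1\le d_1\le\dots\le d_n$ have even sum. As $n\to\infty$, the fraction of them equal to $k$ tends to $\pi_k$, and their average tends to the mean of $\pi$.
\item $G$ is either the configuration model with these degrees, with loops and repeated edges erased, or a uniform simple graph with these degrees (assumed to exist). Algorithms are given $G$ and the degrees.
\end{itemize}
\end{assumption}

We call $(\pi,\lambda)$ \emph{tractable} if, under Assumption~\ref{ass}, there are a constant $C$ and two algorithms with the following property. For large $n$, with probability at least $1-1/n$ over $G$, and for all $\varepsilon\in(0,1)$:
\begin{enumerate}
\item the first algorithm is deterministic and, given $\varepsilon$, approximates $Z_G$ within a factor $\e^{\varepsilon}$ in time $(n/\varepsilon)^C$;
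\item the second outputs an exact sample from $\mu_G$, and halts within time $(n/\varepsilon)^C$ with probability at least $1-\varepsilon$.
\end{enumerate}

\begin{theorem}\label{thm:power}
Let $\pi_k=k^{-\tau}/\zeta(\tau)$ with $\tau>2$. Then $(\pi,\lambda)$ is tractable for every $\lambda>0$.
\end{theorem}

The outputs of both algorithms are correct on every input. The randomness of $G$ is used only to bound the running time, whose exponent $C$ depends on $\lambda$ and $\pi$.

Theorem~\ref{thm:power} is a case of a general criterion. The \emph{offspring law} of $\pi$ is $p_k=(k+1)\pi_{k+1}/\sum_j j\pi_j$ for $k\ge0$. Its \emph{index} $\rho(p)$ is the least $\rho\ge0$ such that
\begin{equation}\label{eq:index}
kp_k\le\rho\,(p_0+\dots+p_{k-1})\qquad\text{for all }k\ge1,
\end{equation}
or $\infty$ if there is none. A finite index forces $p_0>0$. The power law has index $2^{1-\tau}$.

\begin{theorem}\label{thm:general}
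Let $p$ be the offspring law of $\pi$.
\begin{enumerate}
\item If $\rho(p)<1$, then $(\pi,\lambda)$ is tractable for every $\lambda>0$.
\item For every $\pi$ there is $\lambda_0>0$ such that $(\pi,\lambda)$ is tractable for all $\lambda<\lambda_0$.
\end{enumerate}
\end{theorem}

The second part requires no moment beyond the mean. It applies, for example, to power laws with any minimum degree. The first part reflects the absence of a phase transition on the limiting tree, and there the constant $1$ cannot be raised.

\begin{theorem}\label{thm:tree}
Consider the hard-core model on a Galton--Watson tree with offspring law $p$, possibly of infinite mean. Let $\Delta_\ell$ be the largest difference between the occupation probabilities of the root under two boundary conditions at depth $\ell+1$.
\begin{enumerate}
\item If $\rho(p)<1$, then $\E\Delta_\ell\le\rho(p)^\ell\ln(1/p_0)$ for all $\ell\ge1$ and all $\lambda>0$.
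\item For every $\rho>1$ and $\lambda>0$, there is a finitely supported $p$ of index $\rho$ for which $\E\Delta_\ell$ does not tend to $0$.
\end{enumerate}
\end{theorem}

Our analysis on trees does not bound the derivative of the recursion vertex by vertex. Instead we delete a vertex at depth $\ell$, record the change at the root, and sum over all such vertices. For a parent with $k$ children, the expected effect of deleting one child is the difference between the expected values with $k-1$ and with $k$ children. Condition~\eqref{eq:index} is what makes these differences telescope.

On the graph there are two further difficulties. Walks keep returning to the same hubs, so the self-avoiding walk tree is far from a Galton--Watson tree at the depths we need. Moreover, contraction holds only on average and only over many levels. We therefore expose the graph in blocks. A hub is suppressed by its new low-degree neighbors, so it costs only a constant factor on average, whatever its degree. The block that follows gains a much smaller factor. Steps through previously exposed edges are charged to collisions in the exposure, which are rare. Both algorithms then insert the vertices in order of increasing degree, an order that preserves~\eqref{eq:index}.

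\paragraph{Related work.}
Algorithms for the ferromagnetic Potts model on graphs with given unbounded degrees appear in~\cite{GGS,BG}. They assume at least a bounded second moment. For the hard-core model with unbounded degrees, Yin and Zhang~\cite{YZ} give an FPTAS below the threshold set by the maximum degree, and Guo and Zhang~\cite{GZ} treat planar graphs at small fugacity.

More was known about maximum independent sets. Finding one is NP-hard on worst-case power-law graphs~\cite{FPP}. On random ones, Liu, Cs\'oka, Zhou and P\'osfai~\cite{LCZP} observed that leaf removal leaves no core, and Jonckheere and S\'aenz~\cite{JS} proved that a greedy algorithm is asymptotically optimal for $\tau>3$. Holroyd and Martin~\cite{HM} showed that the related normal-play game has no draws on geometric Galton--Watson trees.

We use the self-avoiding walk tree of Weitz~\cite{Weitz} and Scott and Sokal~\cite{ScottSokal}, truncated according to degrees as in Li, Lu and Yin~\cite{LLY}. Measuring decay from block to block, and bounding the expected sum of degree-dependent contractions over self-avoiding walks, are techniques from Yin's analysis of colorings of $G(n,d/n)$~\cite{Yin}. Our sampler builds the graph one vertex at a time, like the randomness recycler~\cite{FH}. Its repair step is an algorithmic form of recursive coupling~\cite{GMP,CF}, and its coins are evaluated lazily, as in~\cite{AJ}.

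\section{Preliminaries}

\paragraph{Self-avoiding walk tree.}
For a vertex $u$ of a graph $H$, put
\[
y(H,u)=\ln(Z_H/Z_{H-u}),\qquad r(H,u)=1-\e^{-y(H,u)}.
\]
Then $r(H,u)$ is the probability that $u$ is occupied under $\mu_H$. Let $u_1<\dots<u_k$ be the neighbors of $u$, and set $H_1=H-u$ and $H_{i+1}=H_i-u_i$. The identity $Z_H=Z_{H_1}+\lambda Z_{H_{k+1}}$ gives
\begin{equation}\label{eq:rec}
y(H,u)=f\Big(\sum_{i=1}^k y(H_i,u_i)\Big),\qquad f(s)=\ln(1+\lambda\e^{-s}).
\end{equation}
On $[0,\infty)$ the function $f$ is decreasing and convex, and $|f'|=1-\e^{-f}$. Its values lie in $(0,b]$, where $b=\ln(1+\lambda)$.

Making the pairs $(H_i,u_i)$ the children of $(H,u)$ and iterating defines the tree $\SAW(H,u)$. Each node corresponds to a self-avoiding walk from $u$. The graph of the node is obtained from $H$ by deleting the earlier vertices of the walk and some of their neighbors. When $H$ is an induced subgraph of $G$, we give a non-root node ending at a vertex $v$ the \emph{label} $d_v-1$. This bounds its number of children.

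\paragraph{Blocks.}
Consider a rooted tree in which each non-root node $z$ has a label $k_z$ bounding its number of children. Write $v\prec z$ if $v$ is a strict ancestor of $z$. A \emph{block} $B$ is a finite rooted subtree with two kinds of nodes. An \emph{internal} node has all its children in $B$. A \emph{frontier} node is labeled and has none of its children in $B$. A block $B'$ \emph{extends} $B$ if it has the same root and every internal node of $B$ is internal in $B'$.

A value at a frontier node $z$ is \emph{admissible} if it lies in $[f(k_zb),b]$. Given admissible values on the frontier, the recursion~\eqref{eq:rec} assigns a value $y_v$ to each internal node, and we put $r_v=1-\e^{-y_v}$. The possible root values form an interval, the \emph{range} of $B$. Its length is denoted by $\osc(B)$, and its endpoints can be computed in one bottom-up pass.

The \emph{influence} of a frontier node $z$ and the \emph{total influence} of $B$ are
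\[
I_B(z)=\max\prod_{v\prec z}r_v,\qquad W(B)=\sum_{z\text{ frontier}}I_B(z).
\]
The maximum is over admissible values, and the product is taken within $B$.

\begin{lemma}\label{lem:block}
The following hold for any block $B$.
\begin{enumerate}
\item $\osc(B)\le b\,W(B)$.
\item If $B'$ extends $B$, then its range is contained in that of $B$. If $B_z$ is the part of $B'$ rooted at a frontier node $z$ of $B$, then $I_{B'}(z')\le I_B(z)I_{B_z}(z')$ for each frontier node $z'$ of $B_z$.
\item Fix a node $z$ and the values of all nodes hanging off the path from the root to $z$. Let $\psi(x)$ be the root value when $z$ has value $x\in[0,b]$. Then $|\psi'(x)|=\prod_{v\prec z}r_v>0$, and $\max|\psi'|\le(1+\lambda)\min|\psi'|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The formula for $|\psi'|$ is the chain rule, and (1) follows from it by the mean value theorem. A node with at most $k_z$ children of values in $[0,b]$ receives an admissible value, which gives (2).

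For (3), induction along the path shows that $\e^{\psi(x)}=(\alpha_1+\beta_1\e^{-x})/(\alpha_2+\beta_2\e^{-x})$ with nonnegative coefficients. Hence $|\psi'(x)|$ is a constant times $\e^{-x}/\big((\alpha_1+\beta_1\e^{-x})(\alpha_2+\beta_2\e^{-x})\big)$. The logarithm of this expression has derivative in $[-1,1]$, and $\e^b=1+\lambda$.
\end{proof}

\paragraph{Random graph model.}
Give vertex $v$ a set of $d_v$ half-edges, and let $D=\sum_vd_v$. The configuration model pairs the half-edges uniformly at random. Conditioning the pairing to be simple gives the uniform simple graph.

By Assumption~\ref{ass} and Scheff\'e's lemma, the offspring law of the empirical degree distribution converges to $p$ in total variation. Consequently, for every $\eta>0$ there is $\delta>0$ such that, for large $n$, any $\delta n$ vertices carry at most $\eta D$ half-edges. In particular $d_n=o(n)$.

\section{Correlation decay on Galton--Watson trees}

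Our algorithms work with the subgraphs induced by the vertices of smallest degree, so we need to treat truncated offspring laws. A \emph{truncation} of $p$ is a sequence $q$ such that, for some $\kappa\in\{0,1,\dots,\infty\}$, we have $q_k=p_k$ for $k<\kappa$, $0\le q_\kappa\le p_\kappa$, and $q_k=0$ for $k>\kappa$. If $p$ satisfies~\eqref{eq:index}, then so does $q$.

The \emph{$q$-tree} is grown from one root \emph{slot}. Independently, each slot holds a node of \emph{type} $k$ with probability $q_k$, and is empty with the remaining probability. A node of type $k$ has label $k$ and has $k$ slots below it. An empty slot has value $0$.

Let $B_{L,K}$ be the block at the root obtained by expanding nodes of type at most $K$ and depth less than $L$. All other nodes that are reached form its frontier. We allow $K=\infty$. If the root slot is empty, then $W$ and $\osc$ are $0$.

\begin{definition}
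The pair $(p,\lambda)$ is \emph{contracting} if for every $\omega>0$ there are finite $L,K\ge1$ such that $\E W(B_{L,K})\le\omega$ for every truncation of $p$.
\end{definition}

The main result of this section is the following.

\begin{theorem}\label{thm:contract}
If $\rho(p)<1$, then $(p,\lambda)$ is contracting for every $\lambda>0$. For every $p$, the pair $(p,\lambda)$ is contracting for all sufficiently small $\lambda$.
\end{theorem}

\subsection{The effect of deleting a vertex}

\begin{lemma}\label{lem:delete}
Suppose $q$ satisfies~\eqref{eq:index}. Give the slots at depth $\ell$ i.i.d.\ values in $[0,b]$, independent of the tree above them, and let $Y$ be the resulting root value. Let $Y^z$ be the root value after the value of the slot $z$ is replaced by $0$. For every nondecreasing $F:[0,b]\to\mathbb R$ with $F(0)=0$,
\[
\E\sum_{z\text{ at depth }\ell}|F(Y)-F(Y^z)|\le\rho^\ell\,\E F(Y).
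\]
\end{lemma}
\begin{proof}
We use induction on $\ell$, for all $F$ at once. For $\ell=0$ there is equality. For $\ell\ge1$, the slots below the root have i.i.d.\ values $Y_1,Y_2,\ldots$. Put $S_k=Y_1+\dots+Y_k$ and $\phi_k=\E F(f(S_k))$. The sequence $\phi_k$ is nonnegative and nonincreasing, and $\E F(Y)=\sum_kq_k\phi_k$.

Suppose the root has type $k$. Condition on $S_{k-1}$ and define
\[
\tilde F(x)=F(f(S_{k-1}))-F(f(S_{k-1}+x)).
\]
This function is nondecreasing and vanishes at $0$. For $z$ in the subtree of the $k$th slot, we have $|F(Y)-F(Y^z)|=|\tilde F(Y_k)-\tilde F(Y_k^z)|$. By induction, these $z$ contribute at most $\rho^{\ell-1}\E\tilde F(Y_k)=\rho^{\ell-1}(\phi_{k-1}-\phi_k)$.

The $k$ slots are symmetric. So by~\eqref{eq:index}, the whole sum has expectation at most
\[
\rho^{\ell-1}\sum_{k\ge1}kq_k(\phi_{k-1}-\phi_k)
\le\rho^\ell\sum_{j\ge0}q_j\sum_{k>j}(\phi_{k-1}-\phi_k)
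\le\rho^\ell\sum_{j\ge0}q_j\phi_j.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:osc}
Let $q$ and $F$ be as in Lemma~\ref{lem:delete}, with $q_0>0$. Let the nodes at depth $\ell$ take arbitrary values in $[0,b]$, except that those of type $0$ take the value $b$. If $Y^+$ and $Y^-$ are the largest and smallest root values obtained, then
\[
\E[F(Y^+)-F(Y^-)]\le F(b)\,\rho^\ell\ln(1/q_0).
\]
\end{lemma}
\begin{proof}
Condition on the slots of depth less than $\ell$. The root value is monotone in the values of the finitely many slots at depth $\ell$, in the same direction for all of them. Give each of these slots the value $b$ with probability $\theta$, and $0$ otherwise. Let $h(\theta)$ be the conditional expectation of $F(Y)$.

Every allowed assignment lies between two others. The upper one is $b$ everywhere. The lower one is $b$ on nodes of type $0$ and $0$ elsewhere, and it is distributed as in the case $\theta=q_0$. So the left-hand side is at most $\E|h(1)-h(q_0)|$.

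Differentiating the product measure (Russo's formula) shows that $\theta|h'(\theta)|$ is the conditional expectation of $\sum_z|F(Y)-F(Y^z)|$. By Lemma~\ref{lem:delete}, $\E|h'(\theta)|\le\rho^\ell F(b)/\theta$. Integrate over $[q_0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Under a boundary condition at depth $\ell+1$, a node at depth $\ell$ has value $0$ if it has an occupied child, and $b$ otherwise. Part (1) is therefore Lemma~\ref{lem:osc} with $q=p$ and $F(y)=1-\e^{-y}$.

For (2), take a large integer $k^*$. Let $p$ be the distribution on $\{0,\dots,k^*\}$ that satisfies~\eqref{eq:index} with equality for $1\le k\le k^*$. Then $p_0+\dots+p_k=p_0\prod_{j\le k}(1+\rho/j)$, so $p_k=O\big((k+1)^{\rho-1}(k^*)^{-\rho}\big)$.

Let $Y_\ell$ be the root value when all vertices at depth $\ell+1$ are unoccupied, so that $Y_0=b$. Suppose $\E Y_\ell\ge b/2$. By convexity, $\E\e^{-Y_\ell}\le c:=(1+\e^{-b})/2<1$. Since $f(s)\le\lambda\e^{-s}$,
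\[
\E Y_{\ell+1}\le\lambda\sum_kp_kc^k=O\big((k^*)^{-\rho}\big).
\]
Jensen's inequality then gives $\E Y_{\ell+2}\ge f(k^*\,\E Y_{\ell+1})\ge b/2$, provided $k^*$ is large.

Thus the expected occupation probability is at least $1-c$ for even $\ell$, and $O((k^*)^{-\rho})$ for odd $\ell$. The probability under a boundary condition at depth $\ell+2$ is an average of probabilities under conditions at depth $\ell+1$. Hence $\E\Delta_\ell$ stays bounded away from $0$.
\end{proof}

\subsection{The total influence of a block}

We first give a crude bound, which shows that nodes of large type are harmless. Let $k_0=\min\{k:p_k>0\}$, and put
\begin{equation}\label{eq:gamma}
y_0=f(k_0b),\qquad\gamma=1-p_{k_0}(1-\e^{-y_0})\in(0,1),\qquad M=\lambda\sum_kkp_k\gamma^{k-1-k_0}<\infty.
\end{equation}
A node of type $k_0$ always has value at least $y_0$. Consider an internal node $v$ on a downward path, and suppose that $j$ of its slots off the path hold nodes of type $k_0$. Then
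\begin{equation}\label{eq:crude}
r_v\le\lambda\e^{-jy_0}.
\end{equation}
If $v$ has type $k$ with $q_k>0$, the right-hand side has expectation at most $\lambda\gamma^{k-1-k_0}$. Indeed, either $k=k_0$, or $k>k_0$ and then $q_{k_0}=p_{k_0}$.

So when~\eqref{eq:crude} is summed over the type of $v$ and the slot taken by the path, each level contributes a factor of at most $M$. The types $k>K_0$ contribute at most the corresponding tail $M_{>K_0}$ of the series for $M$. In particular,
\begin{equation}\label{eq:hubs}
\E\sum_{\substack{z\text{ frontier}\\ \text{depth}(z)<L}}I_{B_{L,K}}(z)\le\Big(\sum_{k>K}p_k\Big)\sum_{i<L}M^i,
\end{equation}
while the frontier nodes at depth $L$ contribute at most $M^L$.

When $M\ge1$ we have to treat many levels together. Let $z$ be a slot at depth $\ell$ whose strict ancestors are internal in $B_{L,K}$. Define $\Phi(z)$ as the maximum of $\prod_{v\prec z}r_v$ over all values in $[0,b]$ at $z$, and all admissible values outside the subtree of $z$. Note that $\Phi(z)$ does not depend on that subtree or on the content of the slot $z$.

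\begin{lemma}\label{lem:segment}
Suppose $\rho=\rho(p)<1$. There are $\ell,R,K_1\ge1$ such that $\E\sum_z\Phi(z)\le1/2$ for all $L\ge\ell+R$, all $K\ge K_1$, and all truncations with $q_0=p_0$. The sum is over the slots at depth $\ell$ just described.
\end{lemma}
\begin{proof}
Define \emph{reference values} by running the recursion on $B_{L,\infty}$ with value $b$ on its frontier. The reference values $y_z$ of the slots at depth $\ell$ are i.i.d., and $\E y_z\ge p_0b$.

Call a slot \emph{lateral} to $z$ if it lies directly below a strict ancestor of $z$ and is off the path to $z$. Let $\Phi^*(z)$ be defined like $\Phi(z)$, but with the lateral slots fixed at their reference values. By Lemma~\ref{lem:block}(3), the reference value $Y$ of the root satisfies
\[
|Y-Y^z|\ge y_z\Phi^*(z)/(1+\lambda).
\]
Since $y_z$ is independent of $\Phi^*(z)$, Lemma~\ref{lem:delete} with $F(y)=y$ gives
\[
\E\sum_z\Phi^*(z)\le(1+\lambda)\rho^\ell/p_0.
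\]

Next we compare $\Phi$ with $\Phi^*$. The part of $B_{L,K}$ at a lateral slot extends a copy of $B_{R,K}$. By Lemma~\ref{lem:block}(2), the range of that copy contains the reference value and every value allowed in $\Phi(z)$. By Lemma~\ref{lem:osc}, the expected length of this range is at most
\[
\sigma=b\rho^R\ln(1/p_0)+b\Pr[\text{the $p$-tree has a node of type $>K_1$ at depth $<R$}].
\]
Here we used that the $q$-tree can be realized as a subtree of the $p$-tree.

Each $r_v$ lies in $[0,1]$ and is $1$-Lipschitz in each lateral value. So the product of $\ell$ of them is $\ell$-Lipschitz in each lateral value. At most $K_0^\ell$ slots $z$ have only strict ancestors of type at most $K_0$, and each of these has at most $\ell K_0$ lateral slots. For all other $z$ we use~\eqref{eq:crude}. This gives
\[
\E\sum_z\Phi(z)\le(1+\lambda)\rho^\ell/p_0+\ell M^{\ell-1}M_{>K_0}+\ell^2K_0^{\ell+1}\sigma.
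\]
Choose $\ell$, then $K_0$, then $R$ and $K_1$, so that each term is at most $1/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
For fixed $L$, the bound~\eqref{eq:hubs} tends to $0$ as $K\to\infty$. It therefore suffices to show that the contribution of depth $L$ can be made arbitrarily small, uniformly in large $K$ and in the truncation.

Suppose $\rho(p)<1$. If $\kappa=0$, then $W(B_{L,K})=0$. Otherwise $q_0=p_0$. Take $L=j\ell+R$, and cut each path to depth $L$ into $j$ segments of length $\ell$ followed by $R$ single steps. Bound each segment by its factor $\Phi$, and each single step by~\eqref{eq:crude}. These bounds depend on disjoint parts of the tree. By Lemma~\ref{lem:segment}, depth $L$ contributes at most $2^{-j}M^R$.

For the second statement it is enough to have $M<1$. When $\lambda\le1$, we have $1/2\le\gamma\le1-c\lambda$ with $c=p_{k_0}/(2^{k_0}+1)$. So $\lambda k\gamma^{k-1-k_0}\le2^{k_0+1}\lambda k\,\e^{-c\lambda k}$. This is bounded uniformly in $k$ and $\lambda$, and tends to $0$ with $\lambda$ for each $k$. By dominated convergence, $M\to0$ as $\lambda\to0$.
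\end{proof}

\section{Block-wise correlation decay on random graphs}

Let $G_t$ be the subgraph of $G$ induced by $\{1,\dots,t\}$. The \emph{cost} of a node of $\SAW(G_t,t)$ is the product of $d_v$ over the vertices $v$ at which its strict ancestors end. In this section we prove the following.

\begin{theorem}\label{thm:graph}
Suppose $(p,\lambda)$ is contracting. There are $a,C_1>0$ such that, for large $n$, all $t\le n$ and all integers $m\ge1$, there is a block $\cT_{t,m}$ at the root of $\SAW(G_t,t)$ with these properties:
\begin{enumerate}
\item the root is internal, and every internal node has cost at most $n\e^{C_1m}$;
\item $\E W(\cT_{t,m})\le\e^{-am}$, and $W(\cT_{t,m})=0$ if $m>n$.
\end{enumerate}
\end{theorem}

The block $\cT_{t,m}$ may depend on the underlying pairing. It is used only in the analysis.

\subsection{Exposing the pairing}

Fix $t$. Let $q$ be the truncation with $\kappa=d_t-1$ and $q_\kappa=\theta p_\kappa$, where $\theta$ is the fraction of the vertices of degree $d_t$ that lie in $G_t$.

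Let $P$ be a set of pairs that have already been exposed. A vertex is \emph{touched} if it is $t$ or has a half-edge in $P$. When we expose the partner of a half-edge at a touched vertex, the \emph{outcome} is:
\begin{itemize}
\item a \emph{collision}, if the partner is at a touched vertex;
\item \emph{empty}, if it is at an untouched vertex outside $G_t$;
\item \emph{type $k$}, if it is at an untouched vertex $v$ of $G_t$ with $d_v=k+1$.
\end{itemize}

\begin{lemma}\label{lem:expose}
For every $\eta>0$ there is $\delta\in(0,1)$ such that the following holds for large $n$ and all $t$. Given any possible $P$ with $|P|\le\delta n$, the outcome of the next exposure is within total variation distance $\eta$ of the content of a slot of the $q$-tree.
\end{lemma}
\begin{proof}
Let $h_1$ be the half-edge being exposed, and let $S$ be any set of half-edges at untouched vertices. Let $D'=o(n)$ be the sum of the $d_n+1$ largest degrees. We claim that
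\begin{equation}\label{eq:switch}
\Pr[\text{the partner of }h_1\text{ is in }S\mid P]\ge(|S|-2D')/D.
\end{equation}
This is clear in the configuration model.

For simple graphs we use a switching~\cite{McKay}. Take a simple pairing containing $P$, and let $h_2$ be the partner of $h_1$. Choose $h_3\in S$, with partner $h_4$, and replace $h_1h_2,h_3h_4$ by $h_1h_3,h_2h_4$. Write $v_i$ for the vertex of $h_i$. The result is simple and contains $P$, provided that $v_3$ is outside the closed neighborhood of $v_1$, and $v_4$ is outside that of $v_2$. At most $2D'$ choices of $h_3$ violate this. The original pairing and $h_3$ can be recovered from the result and $h_2$, for which there are at most $D$ choices. Double counting gives~\eqref{eq:switch}.

Choose $K'$ with $\sum_{k>K'}p_k\le\eta/3$. Choose $\delta$ so that any $2\delta n+1$ vertices carry at most $\eta D/3$ half-edges. Apply~\eqref{eq:switch} to the empty outcome and to each type $k\le K'$. The amounts by which the outcome probabilities fall short of those of a slot then sum to at most $2\eta/3+o(1)$. This sum is the total variation distance.
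\end{proof}

\subsection{Stages}

Fix $L$ and $K$, and put $N=1+K+\dots+K^L$. A \emph{state} $(w,P)$ consists of a node $w$ of $\SAW(G_t,t)$ and a set $P$ of exposed pairs. We require that all half-edges of the vertices of the walk $w$, except possibly its last vertex $u$, are exposed in $P$. Then every untouched vertex of $G_t$ belongs to the graph of $w$. We call $u$ the \emph{center} of the state. The initial state is the root with $P=\emptyset$.

A \emph{stage} from $(w,P)$ goes through the half-edges of $u$ that are unexposed in $P$. A half-edge that has been exposed in the meantime is skipped. From each of the others we grow a \emph{branch}, as follows. Expose the half-edge; the vertex reached is the \emph{top} of the branch and has depth $0$. Whenever an exposure has outcome type $k\le K$ at depth less than $L$, expose the other $k$ half-edges of the new vertex as well, in breadth-first order. Abandon the branch at its first collision.

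A branch exposes at most $N$ pairs. The vertices that it touches for the first time are its \emph{own} vertices. A branch becomes \emph{spoiled} when it ends in a collision, or when one of its own vertices is hit by a collision, possibly in a later stage. Each collision spoils at most two branches.

Let $P'$ be the set of exposed pairs at the end of the stage, and consider a branch of this stage that is still unspoiled. Its own vertices meet no pair of $P'$ outside the branch. Also, $u$ and the expanded vertices have no unexposed half-edges. So none of its own vertices in $G_t$ is deleted on the way from $w$ to that vertex. The branch therefore appears unchanged in $\SAW(G_t,t)$, as a block at a child of $w$, unless its first outcome was empty.

The \emph{stage block} $B(w,P)$ has the internal root $w$ and contains the blocks of these unspoiled branches. Every other child of $w$ is a frontier node. The stage block is determined by $w$, $P$ and $P'$. For each of its frontier nodes $z$, the pair $(z,P')$ is a state, which we call a \emph{successor} of $(w,P)$. Different successors are continued separately.

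Let $X$ be the number of collisions in the stage. Let $J$ be the number of children of $w$ that are joined to $u$ by a pair of $P$. The next lemma charges these children to collisions.

\begin{lemma}\label{lem:old}
Along any sequence of successive stages from the initial state, $\sum_jJ_j\le2N\sum_jX_j$.
\end{lemma}
\begin{proof}
Let $u_j$ be the center of stage $j$. For each child counted by $J_j$, choose a pair joining it to $u_j$ that was exposed before stage $j$. No pair is chosen twice, because $u_j$ is deleted from the graphs of all later nodes. There are at most $2\sum_jX_j$ spoiled branches, each with at most $N$ pairs. So it suffices to show that every chosen pair lies in a spoiled branch.

Suppose that a pair chosen in stage $j$ lies in a branch $\beta$ of stage $i<j$, and that $\beta$ is unspoiled when stage $j$ begins. Since $u_j\ne u_i$, the center $u_j$ is an own vertex of $\beta$.

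While $\beta$ is unspoiled, a pair outside $\beta$ can meet an own vertex of $\beta$ only by being exposed from that vertex when it is a center. The walk uses only exposed pairs. Its first entry into the own vertices of $\beta$ must therefore be through the top, directly from $u_i$. It then runs down to a frontier vertex of $\beta$, which is $u_{i+1}$.

The only pair of $\beta$ at $u_{i+1}$ leads back to its predecessor on the walk, which is not a child. So $j\ne i+1$, and the next step of the walk leaves the own vertices of $\beta$. To return to them it would have to pass through $u_i$ or $u_{i+1}$ again. This is impossible for a self-avoiding walk, so $j>i+1$ is also excluded.
\end{proof}

\begin{lemma}\label{lem:stage}
Suppose $(p,\lambda)$ is contracting. There are $L,K$, $A\ge2$, $a>0$ and $\delta\in(0,1)$ such that, for large $n$, all $t$, and every state with $|P|\le\delta n/2$,
\[
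\E\Big[W(B(w,P))\;\e^{a(|P'|-|P|)}\,A^{2NX-J}\;\Big|\;P\Big]\le1.
\]
\end{lemma}
\begin{proof}
Recall $y_0$ and $\gamma$ from~\eqref{eq:gamma}, and put $\bar\gamma=(1+\gamma)/2$. Set
\[
C_0=1+\lambda\max\Big\{\max_{g\ge0}(g+1)\bar\gamma^{\,g-1},\ (k_0+2)2^{k_0+1}\Big\},\qquad\omega=\frac1{4C_0},\qquad A=2C_0.
\]
Choose $L,K$ with $\E W(B_{L,K})\le\omega$ for all truncations, and put $\Lambda=\e^{2y_0}A^{2N}$. Choose $a,\eta>0$ so small that
\begin{equation}\label{eq:constants}
\e^{aN}(\gamma+N\eta\Lambda)\le\bar\gamma,\qquad
\e^{aN}(1+N\eta\Lambda)\le2,\qquad
\e^{aN}\big(\omega+N\eta\Lambda(2N+3)\big)\le2\omega.
\end{equation}
Take $\delta$ from Lemma~\ref{lem:expose}. A stage adds at most $Nd_n=o(n)$ pairs, so that lemma applies throughout the stage.

Let $g$ be the number of half-edges of $u$ that are unexposed in $P$. Coupling one exposure at a time, we obtain for $i=1,\dots,g$ a block $B_i$ and a failure indicator $\xi_i$ such that:
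\begin{itemize}
\item given the past, $B_i$ is distributed as $B_{L,K}$, and $\xi_i=1$ with probability at most $N\eta$;
\item if $\xi_i=0$ and the $i$th half-edge is not skipped, then its branch has no collision and its block is $B_i$.
\end{itemize}
For a skipped half-edge we draw $B_i$ independently and set $\xi_i=0$.

Put $\Xi=\sum_i\xi_i$. Then $X\le\Xi$, and at most $X$ half-edges are skipped. Let $\chi_i$ indicate that the root of $B_i$ has type $k_0$. At least $\sum_i\chi_i-2\Xi$ distinct children of $w$ have label $k_0$, and each has value at least $y_0$. So for all admissible values,
\[
r_w\le\lambda\exp\Big(-y_0\sum_i\chi_i+2y_0\Xi\Big).
\]

Every branch has total influence at most $N$. Hence the unspoiled branches have total influences summing to at most $\sum_iW(B_i)+N\Xi$. Any other child of $w$ is joined to $u$ by a pair of $P$, by the first pair of a spoiled branch, or by a collision that hit $u$. There are at most $J+3X$ such children. Finally, $|P'|-|P|\le Ng$. Altogether, the random variable in the lemma is at most
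\[
\lambda A^{-J}\Big(\prod_{i=1}^gU_i\Big)\Big(J+\sum_{i=1}^gV_i\Big),
\qquad U_i=\e^{aN-y_0\chi_i}\Lambda^{\xi_i},\quad V_i=W(B_i)+(N+3)\xi_i.
\]

By~\eqref{eq:constants}, the conditional expectation of $U_iV_i$ given the past is at most $2\omega$. That of $U_i$ is at most $\gamma_*$, defined as follows. If $\kappa>k_0$, then $q_{k_0}=p_{k_0}$ and we take $\gamma_*=\bar\gamma$. Otherwise we take $\gamma_*=2$; in that case $g\le d_t\le k_0+1$. Successive conditioning bounds the expectation by
\[
\lambda A^{-J}\big(J\gamma_*^{\,g}+2\omega g\gamma_*^{\,g-1}\big)\le C_0\big(JA^{-J}+2\omega\big)\le C_0\big(A^{-1}+2\omega\big)=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Take the constants of Lemma~\ref{lem:stage}. If $m>\delta n/2$, let $\cT_{t,m}$ be the whole tree, with no frontier. Then $W=0$, and all costs are at most $\prod_vd_v\le2^D=\e^{O(m)}$.

Now let $m\le\delta n/2$. Call a state \emph{terminal} if $|P|\ge m$. Run a stage from the initial state, and recursively from every nonterminal successor. This process ends, since the walks get longer and are self-avoiding. Let $\cT_{t,m}$ be the union of the stage blocks. Its frontier consists of the nodes of the terminal states.

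Each internal node lies in the stage block of a nonterminal state. The vertices before the center of that state are fully exposed, so their degrees sum to less than $2m$. The cost of the node is therefore at most $4^m\,d_n\,(K+1)^L$. This proves (1).

For a state $s$, define $\Psi(s)=1$ if $s$ is terminal. Otherwise, for $s=(w,P)$, define
\[
\Psi(s)=\e^{a(|P'|-|P|)}A^{2NX-J}\sum_zI_{B(w,P)}(z)\,\Psi(z,P'),
\]
where $z$ ranges over the frontier of the stage block. The exploration is deterministic given the pairing. So conditioning on the history that leads to $(w,P)$ is the same as conditioning on the pairing containing $P$. Lemma~\ref{lem:stage} and backward induction on the length of the walk give $\E[\Psi(w,P)\mid P]\le1$.

Expand $\Psi$ at the initial state as a sum over sequences of stages ending in a terminal state. In each term, the exponential factors multiply to at least $\e^{am}$. The powers of $A$ multiply to at least $1$, by Lemma~\ref{lem:old}. The influences multiply to at least the influence of the terminal node in $\cT_{t,m}$, by Lemma~\ref{lem:block}(2). Hence $\e^{am}\,\E W(\cT_{t,m})\le1$.
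\end{proof}

\section{Counting and sampling}

We now show that $(\pi,\lambda)$ is tractable whenever $(p,\lambda)$ is contracting.

For a node $w$ of $\SAW(G_t,t)$ and $c\ge1$, let $B_w(c)$ be the block at $w$ whose internal nodes are those of cost at most $c$, with costs measured from $w$. A node ending at $v$ has at most $d_v$ children, so the reciprocals of the costs sum to at most $1$ at each depth. Thus $B_w(c)$ has $O(n^2c)$ nodes.

In terms of $\e^y$, the recursion and the endpoints of the admissible intervals are rational. So the range of $B_w(c)$ can be computed exactly in time polynomial in $n$ and $c$. It contains the true value $y(w)$, and it is a single point once $c$ is large enough. To \emph{refine} at $w$ is to compute these ranges for $c=1,2,4,\ldots$.

By Theorem~\ref{thm:graph} and Markov's inequality, with probability at least $1-1/n$,
\begin{equation}\label{eq:good}
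W(\cT_{t,m})\le n^3\e^{-am}\qquad\text{for all }t\le n\text{ and }m\ge1.
\end{equation}
Assume this event. Given $\varepsilon$, fix $m=O(\log(n/\varepsilon))$ such that, for all $t$,
\begin{equation}\label{eq:m}
\big(1+(1+\lambda)bn\big)\,W(\cT_{t,m})\le\frac{\varepsilon}{2n}.
\end{equation}
Put $c^*=n\e^{C_1m}=(n/\varepsilon)^{O(1)}$. If $w$ is internal in $\cT_{t,m}$ and $c\ge c^*$, then $B_w(c)$ extends the part of $\cT_{t,m}$ rooted at $w$.

\begin{lemma}\label{lem:count}
On the event~\eqref{eq:good}, $Z_G$ can be approximated within a factor $\e^\varepsilon$ in deterministic time $(n/\varepsilon)^{O(1)}$.
\end{lemma}
\begin{proof}
We have $Z_G=\prod_t\e^{y(G_t,t)}$. For each $t$, refine at the root until the two bounds on $\e^{y(G_t,t)}$ have ratio at most $1+\varepsilon/n$. Output the product of the lower bounds. By Lemma~\ref{lem:block}(1,2) and~\eqref{eq:m}, each refinement stops with $c\le2c^*$.
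\end{proof}

For sampling we cannot fix the vertices one by one, because conditioning changes the degree distribution. We use instead two procedures that modify a set $I$. Let $(H_1,u_1),\dots,(H_k,u_k)$ be the children of $(H,u)$.
\begin{itemize}
\item \textsc{Add}$(H,u)$. With probability $r(H,u)$, call \textsc{Delete}$(H_i,u_i)$ for $i=1,\dots,k$, and then insert $u$ into $I$. Otherwise do nothing.
\item \textsc{Delete}$(H,u)$. If $u\in I$, remove it, and then call \textsc{Add}$(H_i,u_i)$ for $i=k,\dots,1$. Otherwise do nothing.
\end{itemize}
To toss the coin in \textsc{Add} at a node $w$, draw a uniform $U\in[0,1]$. Refine at $w$ until $U$ lies outside the resulting interval for $r(w)$, which decides whether $U<r(w)$. The sampler starts from $I=\emptyset$ and calls \textsc{Add}$(G_t,t)$ for $t=1,\dots,n$.

\begin{lemma}\label{lem:sample}
The output has law $\mu_G$. On the event~\eqref{eq:good}, the running time is $(n/\varepsilon)^{O(1)}$ with probability at least $1-\varepsilon$.
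\end{lemma}
\begin{proof}
Under $\mu_H$, the set $I$ has law $\mu_{H_1}$ given $u\notin I$, and $I\setminus\{u\}$ has law $\mu_{H_{k+1}}$ given $u\in I$. By induction on the size of $H$, it follows that \textsc{Add}$(H,u)$ turns $\mu_{H-u}$ into $\mu_H$, and that \textsc{Delete}$(H,u)$ does the reverse. This proves correctness.

The same facts show that, conditioned on a call being made, its input has the law just stated. So a call at a node $v$ makes its recursive calls with conditional probability $r(v)$. During step $t$, a node $w$ is therefore called at most once, and with probability $\prod_{v\prec w}r(v)$.

Write $\cT=\cT_{t,m}$, and let $\cT_w$ be its part rooted at $w$. The true values are admissible, so a frontier node of $\cT$ is called with probability at most $W(\cT)$.

Given that \textsc{Add} is called at an internal node $w$, its coin is still undecided at a threshold $c\ge c^*$ with probability at most $\osc(\cT_w)\le bW(\cT_w)$. For a frontier node $z$ below $w$, we claim that
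\[
I_{\cT_w}(z)\prod_{v\prec w}r(v)\le(1+\lambda)I_{\cT}(z).
\]
To see this, use the values attaining $I_{\cT_w}(z)$ below $w$ and the true values elsewhere, and apply Lemma~\ref{lem:block}(3) at $w$. Each $z$ has at most $n$ ancestors. So the probability that some coin at an internal node needs $c>2c^*$ is at most $(1+\lambda)bnW(\cT)$.

Sum over $t$ and use~\eqref{eq:m}. With probability at least $1-\varepsilon/2$, all calls are at internal nodes of the blocks $\cT_{t,m}$, and all refinements stop with $c\le2c^*$. There are $(n/\varepsilon)^{O(1)}$ such nodes. The bits of each $U$ are generated as needed, and with probability at least $1-\varepsilon/2$, $O(\log(n/\varepsilon))$ bits suffice for every comparison at these nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In both cases $(p,\lambda)$ is contracting by Theorem~\ref{thm:contract}. So~\eqref{eq:good} holds with probability at least $1-1/n$, and Lemmas~\ref{lem:count} and~\ref{lem:sample} apply.
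\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Since $\tau>2$, the mean of $\pi$ is finite, and $p_k=(k+1)^{1-\tau}/\zeta(\tau-1)$. By convexity of $x^{1-\tau}$,
\[
\frac1k\sum_{j=1}^kj^{1-\tau}\ge\Big(\frac{k+1}2\Big)^{1-\tau},
\]
with equality for $k=1$. This says that $\rho(p)=2^{1-\tau}<1$, so Theorem~\ref{thm:general}(1) applies.
\end{proof}

\end{document}
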